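# Ultralight dark matter from spectator fields in an inhomogeneous universe: a nonperturbative treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how primordial metric perturbations change the abundance of an ultralight spectator scalar produced during inflation. For perturbations of any amplitude, we show that the occupation number of soft spectator modes is multiplied by a finite, momentum-independent factor $\mathcal Y$. The super-Hubble enhancement previously inferred from the pair-creation amplitude therefore cancels. We then compute $\mathcal Y$ in closed form, to all orders in the amplitude and through fourth order in gradients. For minimal coupling its leading correction is $-(3\pi/64)\langle{}^{(3)}\!R\rangle/(mH)$, so that long scalar perturbations deplete dark matter. We also derive the complete second-order correction for scalar and tensor perturbations of any wavelength, including their backreaction on the expansion. The two kernels are bounded and, for minimal coupling, tend to $3/2$ and $1/32$ on short scales. Nonminimal coupling is included at leading order in slow roll.

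## I. Introduction

All known evidence for dark matter (DM) is gravitational. This motivates gravitational particle production (GPP), which requires no other interaction [1]. A light scalar spectator is the simplest example: inflation amplifies its long-wavelength modes, which later oscillate and behave as cold DM [2].

Inflation also makes spacetime inhomogeneous, and inhomogeneities create particles [3,4]. Belfiglio and Luongo [5] applied this "geometric" mechanism to an ultralight spectator. From the amplitude for creating one super-Hubble and one sub-Hubble particle, they found a contribution that competes with GPP and grows in the infrared until perturbation theory fails. They left open the nonperturbative problem, the backreaction, and the role of perturbations after inflation.

Later work has addressed other regimes. Production from the vacuum is known at second order in the metric perturbation for fermions [6,7] and for any conformal sector [8,9], and for sources inside the horizon [10]. Homogeneous spatial curvature has been studied for a conformally coupled scalar [11]. Curvature perturbations have also been shown to excite a rapidly rotating axion [12,13], the yield being obtained from the square of the linear response.

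An ultralight spectator requires a different calculation. Its soft modes are so highly occupied that stimulated emission, absorption, scattering and the perturbed expansion all contribute at the same order.

Here we include all these processes and obtain three results which, to our knowledge, are new:

- The effect of inhomogeneities on soft modes reduces to one finite number $\mathcal Y$, for any amplitude, Eq. (13).
- This number has a closed form in terms of the curvature of the nonlinear primordial geometry, through four gradients, Eqs. (20)–(21).
- At second order, $\mathcal Y$ follows from the primordial spectra through explicit kernels valid at all wavelengths, Eqs. (31)–(33).

The paper is arranged as follows. Sec. II describes the spectator and defines its particle number. Sec. III treats the soft limit and compares it with Ref. [5]. Sec. IV computes $\mathcal Y$, and Sec. V discusses the consequences for DM. Sec. VI contains conclusions and open points.

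## II. Dynamics of the ultralight spectator

We consider a test field obeying

$$
\left(\Box+m^2+\xi\,{}^{(4)}\!R\right)\varphi=0,\qquad m\ll H_I,\tag{1}
$$

where $H_I$ is the inflationary Hubble rate and $\xi=1/6$ is conformal coupling. As in Refs. [3–5], the metric is classical.

Inflation ends at conformal time $\tau_R\simeq(H_IH_R)^{-1/2}$, after which the unperturbed scale factor is $a=H_R\tau$. The comoving Hubble scale at $H=m$ is

$$
k_*=\sqrt{mH_R},\qquad k_*\tau_R\simeq\sqrt{m/H_I}\ll1 .\tag{2}
$$

### A. Soft modes during inflation

The Bunch–Davies modes are $\varphi_k\propto a^{-1}\sqrt{-\eta}\,H^{(1)}_\nu(-k\eta)$, with $\eta=\tau-2\tau_R$ [2,5]. We take $\nu$ real and positive. At fixed time and for $k\to0$,

$$
(\varphi_k,\partial_\tau\varphi_k)=\mathcal A_k\left[(\Phi^{(0)},\partial_\tau\Phi^{(0)})+o(1)\right],\qquad|\mathcal A_k|\propto k^{-\nu},\tag{3}
$$

where $\Phi^{(0)}\propto(-\eta)^{1/2-\nu}/a$ is real and homogeneous. In the de Sitter limit $\Phi^{(0)}\propto a^{-\Delta}$, with

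$$
\Delta=\frac32-\sqrt{\frac94-12\xi-\frac{m^2}{H_I^2}} .\tag{4}
$$

We assume $0\le\Delta<3/2$.

### B. Setting up the inhomogeneous radiation era

We describe radiation as a perfect fluid. Its perturbations are adiabatic and far outside the Hubble radius at $\tau_R$, and we drop their decaying modes. The geometry is then the quasi-isotropic solution of Lifshitz and Khalatnikov, which is fixed by an arbitrary primordial three-metric $\gamma_{ij}(\mathbf x)$ [14,15].

From now on we set $m=H_R=1$, so that momenta are in units of $k_*$. In synchronous coordinates,

$$
ds^2=dt^2-g_{ij}dx^idx^j,\qquad g_{ij}=2t\left[\gamma_{ij}+t\,b_{ij}+O(t^2)\right].\tag{5}
$$

Each power of $t$ in the bracket carries two spatial gradients. Since $t$ is the proper time from the extrapolated surface $t=0$, only time-independent changes of spatial coordinates remain free.

We write the volume element, the extrinsic curvature and its trace as

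$$
\sqrt g=(2t)^{3/2}e^{2w}\sqrt\gamma,\qquad K_i^{\,j}=\frac{\delta_i^j}{2t}+\kappa_i^{\,j},\qquad\theta=\frac3{2t}+2\dot w .
$$

Radiation is traceless, so ${}^{(4)}\!R=0$ exactly and $\xi$ drops out of Eq. (1). By the Gauss identity, ${}^{(3)}\!R+K_{ij}K^{ij}+\theta^2+2\dot\theta=0$, that is,

$$
4\ddot w+\frac{8\dot w}{t}+4\dot w^2+\mathrm{tr}\,\kappa^2+{}^{(3)}\!R=0 .\tag{6}
$$

We also need the trace-free (TF) Einstein equation,

$$
\left[\dot\kappa_i^{\,j}+\theta\kappa_i^{\,j}+{}^{(3)}\!R_i^{\,j}\right]^{\rm TF}=O(v_{\rm fluid}^2).\tag{7}
$$

Its right-hand side vanishes in linear theory. It also starts at six gradients, because the momentum constraint gives $v_{\rm fluid}\propto\nabla\kappa$.

We denote averages with the measures $\sqrt\gamma\,d^3x$, $\sqrt g\,d^3x$ and $d^3x$ by $\langle\cdot\rangle_\gamma$, $\langle\cdot\rangle_g$ and $\langle\cdot\rangle_0$. For $t\to0$ the fluid is uniform and at rest, so its conserved entropy is proportional to $\int\sqrt\gamma\,d^3x$. We always compare universes of *equal entropy*. For $\gamma_{ij}=e^{2\zeta}(e^h)_{ij}$, with $h_{ij}$ transverse and traceless, this means $\langle e^{3\zeta}\rangle_0=1$.

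### C. Counting particles

With $u=t^{3/4}e^w\varphi$, Eq. (1) becomes exactly

$$
\ddot u+\Omega^2u=0,\qquad
\Omega^2=1+\frac{3}{16t^2}-\frac{3\dot w}{2t}-\ddot w-\dot w^2-e^{w}\nabla_g^2\,e^{-w}.\tag{8}
$$

The operator $\Omega^2$ is symmetric with respect to the fixed measure $\sqrt\gamma\,d^3x$. Up to a constant factor, the particle number per unit entropy is the adiabatic invariant

$$
N=\tfrac12\left\langle u\,\Omega u+\dot u\,\Omega^{-1}\dot u\right\rangle_\gamma,\qquad t\gg1 .\tag{9}
$$

One solvable case will be used repeatedly:

$$
\Omega^2=1+\frac3{16t^2}+\frac{\lambda}{2t}+\mu,
$$

with constant $\lambda$ and $\mu$. This is the Coulomb wave equation with $\ell=-1/4$, variable $\rho=\sqrt{1+\mu}\,t$ and parameter $\eta_C=-\lambda/(4\sqrt{1+\mu})$. Its regular solution $F_\ell$ has unit amplitude at infinity and behaves as $C_\ell\rho^{3/4}$ at the origin, where $C_\ell\propto e^{-\pi\eta_C/2}|\Gamma(3/4+i\eta_C)|$ [16].

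A field initially frozen at unit value has $u\simeq t^{3/4}$. It therefore ends with

$$
\frac N{N_0}=(1+\mu)^{-1/4}\,\mathcal G\!\left(\frac{\lambda}{\sqrt{1+\mu}}\right),\tag{10}
$$

where $N_0$ is the value for $\lambda=\mu=0$ and

$$
\mathcal G(\lambda)=\frac{e^{-\pi\lambda/4}\,\Gamma(3/4)^2}{|\Gamma(3/4+i\lambda/4)|^2}
=1-\frac\pi4\lambda+\frac{c_2}{16}\lambda^2+\dots\tag{11}
$$

Here $c_2=\pi^2/2+(\ln\Gamma)''(3/4)\simeq7.48$.

For $\lambda=k^2$ and $\mu=0$ this describes unperturbed GPP, usually written with parabolic cylinder functions [2]. The number per logarithmic interval is proportional to $k^{2\Delta}\mathcal G(k^2)$, and $\mathcal G(k^2)\propto1/k$ at large $k$. For $\Delta\ll1$, most of the DM thus resides in the many decades with $k\ll k_*$.

## III. Geometric contribution to the soft spectrum

Consider a smooth metric perturbation that vanishes before some time $\tau_1$ during inflation. Let it be spatially periodic, with a cell of any size and reciprocal lattice vectors $\mathbf G$. Its amplitude and time dependence are arbitrary, provided the foliation stays regular until particles are counted. Taking the spectator momentum $k\to0$ at fixed perturbation gives the soft–hard configuration of Ref. [5].

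Since Eq. (1) is linear, the Bunch–Davies mode of momentum $\mathbf k+\mathbf G$ evolves into $e^{i\mathbf k\cdot\mathbf x}\varphi_{\mathbf k,\mathbf G}(t,\mathbf x)$, with $\varphi_{\mathbf k,\mathbf G}$ periodic. We count particles in the lowest $J$ Bloch bands of $\Omega^2$, choosing $J$ at a gap of the $\mathbf k=0$ spectrum. Let $Q_{\mathbf k}$ be the Hermitian form (9), restricted to these bands and canonically normalized on a cell. The occupation number, averaged over $\pm\mathbf k$, is exactly

$$
n_{\mathbf k}=\sum_{\mathbf G}Q_{\mathbf k}(\varphi_{\mathbf k,\mathbf G})-\frac J2 .\tag{12}
$$

The equation for $\varphi_{\mathbf k,\mathbf G}$ is a linear hyperbolic equation on a torus, with smooth coefficients that are polynomial in $\mathbf k$. By the standard energy estimates, its finite-time evolution is bounded in every Sobolev norm and continuous in $\mathbf k$. This controls both types of term in Eq. (12).

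*Terms with $\mathbf G\ne0$.* The form $Q_{\mathbf k}$ is a finite sum of squared Klein–Gordon products with smooth final data. Evolve those data backwards to $\tau_1$, which preserves the products. The data remain smooth, so their Fourier coefficients decay faster than any power of $|\mathbf G|$, uniformly for small $k$. The modes $\varphi_{|\mathbf k+\mathbf G|}(\tau_1)$ are regular at $\mathbf k=0$. The sum over $\mathbf G\neq0$ is therefore bounded as $k\to0$.

*The term with $\mathbf G=0$.* Let $\Phi(t,\mathbf x)$ be the real solution of Eq. (1), in the perturbed spacetime, that equals $\Phi^{(0)}$ before $\tau_1$. By Eq. (3) and continuity, this term is $|\mathcal A_k|^2[Q_0(\Phi)+o(1)]$.

Since $|\mathcal A_k|^2$ diverges, the $\mathbf G=0$ term dominates. Dividing by the unperturbed occupation number and then removing the band cutoff, we find

$$
\boxed{\;\lim_{J\to\infty}\lim_{k\to0}\frac{n_{\mathbf k}}{n^{(0)}_{k}}=\frac{N[\Phi]}{N[\Phi^{(0)}]}\equiv\mathcal Y<\infty\;}\tag{13}
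$$

The quantum problem has reduced to a single classical solution. The factor $\mathcal Y$ includes all the hard particles whose emission is stimulated by the soft mode.

### A. Orders of perturbation theory and infrared growth

In Ref. [5] the perturbation is absent after inflation. With $J=1$, $n_{\mathbf k}$ is then the ordinary occupation number of the soft mode, and the above argument shows that $n_{\mathbf k}/n_k^{(0)}$ has a finite limit. The argument also applies to derivatives with respect to the perturbation amplitude, so the limit is finite at each order.

The second-order density used in Ref. [5] is instead

$$
N^{(2)}_{k_1,k_2}=|\mathcal C_{\mathbf k_1,\mathbf k_2}|^2\left(1+|\beta_{k_1}|^2+|\beta_{k_2}|^2\right),\tag{14}
$$

where $\mathcal C$ is the pair amplitude and $\beta_k$ is the background Bogoliubov coefficient. When shift symmetry is broken, $\mathcal C\propto\mathcal A^*_{k_1}$, and the ratio of Eq. (14) to $|\beta_{k_1}|^2$ grows as $k_1^{-2\nu}$.

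The discrepancy arises because Eq. (14) uses only the first-order state. The full second-order number also contains $2\,\mathrm{Re}\langle0|\hat b^\dagger_{\mathbf k}\hat b_{\mathbf k}\hat S^{(2)}|0\rangle$, where $\hat b_{\mathbf k}$ is the *out* annihilation operator and $\hat S^{(2)}$ is the second-order $S$ matrix. This term vanishes when $\beta_k=0$, as for conformal matter, but not here.

The cancellation has a simple origin. At leading order in $\mathcal A_k$, both the interaction and $\hat b_{\mathbf k}$ involve the soft mode only through $\mathcal A_k\hat a_{\mathbf k}+\mathcal A_k^*\hat a^\dagger_{-\mathbf k}$, where $\hat a_{\mathbf k}$ annihilates the Bunch–Davies state. This combination commutes with its adjoint. The large part of the interaction thus changes the state while leaving the leading soft occupation number unchanged.

### B. The profile left by inflation

Early in the radiation era, $\Phi$ is frozen to a profile $\Phi_0(\mathbf x)$. We normalize it to one in the unperturbed universe.

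For $\xi=0$, a constant solves the massless field equation in every metric. Up to corrections that vanish with the mass,

$$
\Phi_0=1,\tag{15}
$$

whatever the inflationary potential and the size of the perturbations.

For $\xi\ne0$ we work at leading order in slow roll. Spacetime is then de Sitter, $\Phi\propto a^{-\Delta}$, and inflation lasts $\zeta(\mathbf x)$ additional e-folds at the point $\mathbf x$ [17]. The transition to radiation multiplies $\Phi$ by the same constant in each Hubble patch. Hence

$$
\Phi_0=e^{-\Delta\zeta}.\tag{16}
$$

This modulation is known as a source of DM isocurvature [18]. Eq. (15) is its $\Delta=0$ case.

## IV. Particle abundance from primordial inhomogeneities

We now evolve $\Phi_0$ through the onset of oscillations, first for arbitrary amplitude and then for arbitrary wavelength.

### A. Particles from perturbations of arbitrary amplitude

Let $R$, $S_{ij}$ and $\nabla$ be the scalar curvature, trace-free Ricci tensor and covariant derivative of $\gamma_{ij}$. Write $w=w_1t+w_2t^2+\dots$, and note that $\kappa=b/2+O(t)$ and $\mathrm{tr}\,b=4w_1$. At order $1/t$, Eqs. (6) and (7) give the known coefficients [14]

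$$
w_1=-\frac R{16},\qquad b_{ij}=-\frac23S_{ij}-\frac{R}{12}\gamma_{ij}.\tag{17}
$$

Next, ${}^{(3)}\!R=(R+t\,\delta R+\dots)/2t$. The Bianchi identity $\nabla^iS_{ij}=\nabla_jR/6$ yields

$$
\delta R=-b^{ij}R_{ij}+\nabla_i\nabla_jb^{ij}-\nabla^2\mathrm{tr}\,b=\frac23S_{ij}S^{ij}+\frac{R^2}{12}+\frac{\nabla^2R}{18}.
$$

At order $t^0$, Eq. (6) reads $24w_2+4w_1^2+\frac14\mathrm{tr}\,b^2+\frac12\delta R=0$. Thus

$$
w_2=-\frac{R^2}{384}-\frac{S_{ij}S^{ij}}{54}-\frac{\nabla^2R}{864}.\tag{18}
$$

The last operator in Eq. (8) has the quadratic form

$$
\left\langle g^{ij}(\partial_iu-u\partial_iw)(\partial_ju-u\partial_jw)\right\rangle_\gamma
=\left\langle\frac{(\nabla u)^2}{2t}-\frac12b^{ij}\partial_iu\,\partial_ju+\frac12u^2\nabla^2w_1\right\rangle_\gamma+O(\nabla^6).
$$

The other $w$-dependent terms of Eq. (8) give $-3w_1/2t-5w_2-w_1^2$. Collecting them,

$$
\begin{aligned}
\Omega^2&=1+\frac3{16t^2}+\frac{L}{2t}+M+O(\nabla^6),\\
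L&=-\nabla^2+\frac3{16}R,\\
M&=\frac12\nabla_i\,b^{ij}\nabla_j+\frac{7R^2}{768}+\frac{5S_{ij}S^{ij}}{54}-\frac{11(\nabla^2R)}{432}.
\end{aligned}\tag{19}
$$

This is the Coulomb problem of Sec. II C, with $\lambda$ and $\mu$ replaced by time-independent symmetric operators.

The operators $L$ and $M$ do not commute, but their product contains six gradients. Through four gradients, the solution with $u\simeq t^{3/4}\Phi_0$ is a combination of $\Phi_0$, $L\Phi_0$, $L^2\Phi_0$ and $M\Phi_0$. Consequently

$$
N=\left\langle\Phi_0\left[n_0+n_1L+n_2L^2+n_3M\right]\Phi_0\right\rangle_\gamma ,
$$

with functions $n_i(t)$ that are the same for every $L$ and $M$. We may therefore compute them by taking $L$ and $M$ to be the numbers $\lambda$ and $\mu$.

In that case $N(t)$ approaches Eq. (10) with an oscillating error $O(t^{-2})$. A derivative with respect to $\lambda$ multiplies the error by at most $\ln t$, and the single derivative with respect to $\mu$ by at most $t$. The $n_i(t)$ thus converge to the Taylor coefficients of Eq. (10). Restoring $k_*$, we obtain

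$$
\boxed{\;\begin{aligned}
\mathcal Y={}&\langle\Phi_0^2\rangle_\gamma-\frac{\pi}{4k_*^2}\left\langle(\nabla\Phi_0)^2+\frac3{16}R\,\Phi_0^2\right\rangle_\gamma\\
&+\frac1{k_*^4}\left\langle\frac{c_2}{16}(L\Phi_0)^2-\frac14\Phi_0M\Phi_0\right\rangle_\gamma+O(\nabla^6/k_*^6)
\end{aligned}\;}\tag{20}
$$

This holds order by order in gradients for any frozen profile and any $\gamma_{ij}$, with no expansion in $\zeta$ or $h_{ij}$. For minimal coupling it becomes purely geometric:

$$
\boxed{\;\mathcal Y=1-\frac{3\pi}{64}\frac{\langle R\rangle_\gamma}{k_*^2}
+\left(\frac{9c_2}{4096}-\frac7{3072}\right)\frac{\langle R^2\rangle_\gamma}{k_*^4}
-\frac5{216}\frac{\langle S_{ij}S^{ij}\rangle_\gamma}{k_*^4}+\dots\;}\tag{21}
$$

At leading order, $R/k_*^2$ equals the time-independent ratio ${}^{(3)}\!R/(mH)$.

### B. Particles from perturbations of arbitrary wavelength

We now work to second order in the amplitude and allow any metric wavenumber $q\ll1/\tau_R$. The variance of $\zeta$ is $\int d\ln q\,\mathcal P_\zeta$, and $\langle h_{ij}h_{ij}\rangle_0=\int d\ln q\,\mathcal P_h$. Gaussianity is not required.

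**Linear geometry.** For one Fourier mode, write

$$
g_{ij}=2t\left[(1+2\psi)\delta_{ij}+2E\hat q_i\hat q_j+Th_{ij}\right],\qquad\delta\theta=3\dot\psi+\dot E .
$$

Eqs. (6) and (7) become

$$
\delta\dot\theta+\frac{2\,\delta\theta}{t}=-\frac{q^2\psi}{t},\qquad
\ddot E+\frac{3\dot E}{2t}=-\frac{q^2\psi}{2t},\qquad
\ddot T+\frac{3\dot T}{2t}=-\frac{q^2T}{2t}.
$$

With $\tau=\sqrt{2t}$ and $y=q\tau/\sqrt3$, the standard regular solutions [19] are $\psi=\zeta\,p$ and $\delta\theta=\zeta\,\vartheta$, where

$$
p=\frac{2(1-\cos y)}{y^2},\qquad\vartheta=-\frac3t\,(1-p-yp'),\qquad T=\frac{\sin q\tau}{q\tau}.\tag{22}
$$

Primes denote $d/dy$. Both scalar equations follow from the identity

$$
y^2p''+4yp'+(2+y^2)p=2 .\tag{23}
$$

**Mean expansion.** The only second-order metric quantity we need is the volume per unit entropy,

$$
V=t^{3/2}\langle e^{2w}\rangle_\gamma\equiv t^{3/2}(1+v).
$$

Averaging Eq. (6) in the manner of Ref. [20] gives, at second order,

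$$
\frac{d^2(tv)}{dt^2}=\frac t2\left\langle(\mathrm{tr}\,\kappa)^2-\mathrm{tr}\,\kappa^2-{}^{(3)}\!R\right\rangle_g .\tag{24}
$$

The part of ${}^{(3)}\!R$ linear in the metric is a total derivative, so only first-order fields enter the right-hand side. Each mode contributes $q^2(2\psi^2-\frac14T^2h_{ij}h_{ij})/2t$ to $\langle{}^{(3)}\!R\rangle_g$. The field $E$ does not appear there, because it is a spatial diffeomorphism on each slice.

Per unit scalar and tensor power, the average in Eq. (24) is then, respectively,

$$
-6\dot p^2+4\dot p\,\vartheta-\frac{q^2p^2}{t},\qquad
-\frac14\left(\dot T^2-\frac{q^2T^2}{2t}\right)=-\frac18\left(\partial_t^2+\frac3{2t}\partial_t\right)T^2 .
$$

Write $v=\int d\ln q\,(\mathcal P_\zeta v_S+\mathcal P_hv_T)$. The solutions that vanish at $t=0$ are

$$
\begin{aligned}
v_S&=\frac3{2t}\int_0^tdt_1\left[(1-p)^2-\frac{y^2}2\left(p^2+p'^2\right)\right],\\
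v_T&=\frac1{32}\left[1-2T^2+\frac1t\int_0^tdt_1\,T^2\right].
\end{aligned}\tag{25}
$$

To verify the first, use Eq. (23) to show that the $y$-derivative of its bracket is $-yp'^2-4p'(1-p-yp')-yp^2$. The second follows by direct differentiation.

**Spectator response.** The unperturbed modes are

$$
Z_q=r_q+is_q=t^{-3/4}\left[F_{-1/4}(-q^2/4,t)-iG_{-1/4}(-q^2/4,t)\right],\tag{26}
$$

where $F$ and $G$ are the Coulomb functions. They obey $t^{3/2}(r_q\dot s_q-s_q\dot r_q)=1$, and $r_q$ is regular at the origin. In particular, $Z_0=\sqrt{\pi/2}\,t^{-1/4}H^{(1)}_{1/4}(t)$. Eq. (10) implies $r_0(0)/r_q(0)=\sqrt{\mathcal G(q^2)}$.

Rescale $\Phi$ so that its unperturbed value is $r_0$, and define $\bar\Phi=\langle\Phi\rangle_g$, $\Pi=\langle\dot\Phi\rangle_g$ and $\delta\Phi=\Phi-\bar\Phi$. These definitions and the averaged field equation give, exactly,

$$
\dot{\bar\Phi}=\Pi+\langle\theta\,\delta\Phi\rangle_g,\qquad\dot\Pi+\frac{\dot V}V\Pi+\bar\Phi=0 .\tag{27}
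$$

At first order, $\delta\Phi$ obeys the free mode equation with source $-\delta\theta\,\dot r_0$. Variation of constants gives $\delta\Phi_{\mathbf q}=\zeta_{\mathbf q}\,\mathrm{Re}(d_qZ_q)$, where

$$
\dot d_q=i\,t^{3/2}\vartheta\,\dot r_0Z_q^*,\qquad d_q(0)=-\Delta\sqrt{\mathcal G(q^2)} .\tag{28}
$$

The initial value follows from Eq. (16).

The coefficient of $r_0$ in the mean field is $D=t^{3/2}(\dot s_0\bar\Phi-s_0\Pi)$. At second order, Eqs. (27) and (16) give

$$
\begin{aligned}
\dot D&=t^{3/2}\left[\dot v\,s_0\dot r_0+\dot s_0\int d\ln q\,\mathcal P_\zeta\,\vartheta\,\mathrm{Re}(d_qZ_q)\right],\\
D(0)&=\langle e^{(3-\Delta)\zeta}\rangle_0=1-\frac{\Delta(3-\Delta)}2\int d\ln q\,\mathcal P_\zeta .
\end{aligned}\tag{29}
$$

**Total number.** At late times $\theta=O(1/t)$, and Eq. (9) reduces to $\frac V2\langle\Phi\,\omega\Phi+\dot\Phi\,\omega^{-1}\dot\Phi\rangle_g$ with $\omega^2=1-\nabla_g^2$. Constants are exact eigenfunctions of $\omega$, so the mean field and $\delta\Phi$ contribute separately. The $s_0$ component of the mean field is of second order and enters only through its square. Hence $\mathcal Y$ is the late-time limit of

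$$
\mathcal Y(t)=(1+v)D^2+\int d\ln q\,\mathcal P_\zeta|d_q|^2 .
$$

The last term is the squared linear response. It keeps exchanging particles with the mean field at arbitrarily late times, but these exchanges cancel in the sum. Indeed, Eqs. (28) and (29) give

$$
\dot{\mathcal Y}=\dot v\,W+2\int d\ln q\,\mathcal P_\zeta\,t^{3/2}\vartheta\;\mathrm{Im}\!\left(d_q\dot Z_0Z_q\right),\tag{30}
$$

where

$$
W=\mathrm{Im}\!\left(t^{3/2}Z_0\dot Z_0\right)=1-\pi t\,J_{5/4}(t)\,Y_{1/4}(t).
$$

Only products of two positive-frequency modes survive in Eq. (30). To integrate it, define

$$
I_q(t)=\int_t^\infty dt_1\,t_1^{3/2}\,\vartheta\,\dot Z_0Z_q .
$$

Since $I_q=O(1/t)$ and $d_q=O(\ln t)$ at late times, integration by parts turns the second term into $2d_q(0)\,\mathrm{Im}\,I_q(0)+2\,\mathrm{Im}\int dt\,\dot d_qI_q$ per unit power. We now insert $\dot r_0=(\dot Z_0+\dot Z_0^*)/2$ in $\dot d_q$. The $\dot Z_0^*$ part is a total derivative and gives $|I_q(0)|^2/2$. Adding $\mathcal Y(0)$, we arrive at

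$$
\boxed{\;\mathcal Y=1+\int d\ln q\left[\mathcal P_\zeta(q)\,\mathcal K_S(q/k_*)+\mathcal P_h(q)\,\mathcal K_T(q/k_*)\right]\;}\tag{31}
$$

with

$$
\mathcal K_T=\int_0^\infty dt\,\dot v_TW\tag{32}
$$

and

$$
\begin{aligned}
\mathcal K_S={}&\int_0^\infty dt\,\dot v_SW+\frac12|I_q(0)|^2+\mathrm{Re}\int_0^\infty dt\,t^{3/2}\vartheta\,\dot Z_0Z_q^*I_q\\
&-\Delta(3-\Delta)+\Delta^2\mathcal G(q^2)-2\Delta\sqrt{\mathcal G(q^2)}\;\mathrm{Im}\,I_q(0).
\end{aligned}\tag{33}
$$

### C. Infrared and ultraviolet limits

**Finite and small $q$.** With $W$ written as an imaginary part, every integrand in Eqs. (32) and (33) carries a factor $e^{2it}$ at large $t$. The functions $p$ and $T$ are entire in $q^2t$ and grow at most as $e^{q|\mathrm{Im}\,\tau|}$. By Jordan's lemma, the contours can be rotated to the positive imaginary axis, with $Z_q^*$ continued analytically from the real one.

The rotated integrals converge exponentially, uniformly for bounded $q$. The kernels are therefore smooth in $q^2$ and can be expanded under the integral sign. We have $\vartheta=-q^2/2+\dots$ and

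$$
v_S=-\frac{q^2t}4+\frac{11q^4t^2}{648}+\dots,\qquad v_T=\frac{q^2t}{32}-\frac{q^4t^2}{108}+\dots\tag{34}
$$

Moreover, $\int_0^\infty J_{1/4}Y_{1/4}\,dt=-1/2$, so integration by parts gives $\int dt\,W=3\pi/8$ along the rotated contour. The terms of Eq. (33) that are quadratic in $\vartheta$ are $O(q^4)$, and we find

$$
\begin{aligned}
\mathcal K_S&=-\Delta(3-2\Delta)-\frac\pi4\left(\frac38-\frac{3\Delta}2+\Delta^2\right)q^2+O(q^4),\\
\mathcal K_T&=\frac{3\pi}{256}\,q^2+O(q^4).
\end{aligned}\tag{35}
$$

These limits test the two calculations against each other. Eq. (34) agrees with $\langle e^{2w}\rangle_\gamma$ computed from Eqs. (17) and (18), and Eq. (35) agrees with the quadratic part of Eq. (20).

**Large $q$: volume terms.** Eq. (25) gives $v_S(\infty)=3/2$ and $v_T(\infty)=1/32$. For $y>1$ it also gives

$$
\dot v_S=O\!\left(\frac{\ln(2+y)}{q^2t^2}\right),\qquad\dot v_T=O\!\left(\frac1{q\,t^{3/2}}\right),
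$$

while both derivatives are $O(q^2)$ for $y<1$. Since $W-1=O(\min(t^2,1))$, the integrals $\int dt\,\dot v_{S,T}(W-1)$ vanish as $q\to\infty$. The volume terms thus tend to $v_{S,T}(\infty)$.

**Large $q$: terms quadratic in $\vartheta$.** The function $\chi=aZ_q$ obeys $\partial_\tau^2\chi+(q^2+\tau^2)\chi=0$. The WKB form $Z_q\simeq t^{-3/4}\omega_q^{-1/2}e^{i\int\omega_qdt}$, with $\omega_q^2=1+q^2/2t$, therefore holds uniformly in time.

The function $\vartheta$ is $O(\min(q^2,1/t))$ and oscillates at a rate $\dot y<\omega_q/\sqrt3$. The integral $I_q$ thus has no stationary phase. One integration by parts, together with Eq. (28), gives

$$
\begin{aligned}
t<1:&\quad I_q=O(q^{-3/2}t^{-1}),&\dot d_q&=O(q^{-1/2}t),\\
t>1:&\quad I_q=O(\omega_q^{-3/2}t^{-1}),&\dot d_q&=O(\omega_q^{-1/2}t^{-1}).
\end{aligned}\tag{36}
$$

The terms quadratic in $\vartheta$ sum to $2\,\mathrm{Im}\int dt\,\dot d_qI_q$, which is then $O(q^{-2}\ln q)$.

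**Large $q$: the last term of Eq. (33).** By Eq. (36) and $\mathcal G\propto1/q$, the region $y>y_0$ contributes $O(y_0^{-2})$ for fixed $y_0\gg1$. For $y<y_0$ we have $t\to0$, so that $r_q/r_q(0)\to T$, $t^{3/2}\dot s_0\,r_0(0)\to1$, and the term containing $\dot r_0$ vanishes. Hence $\sqrt{\mathcal G}\,\mathrm{Im}\,I_q(0)\to\int dt\,\vartheta T\equiv-\alpha$, with

$$
\alpha=2\sqrt3\int_0^\infty\frac{dy}{y^2}(1-p-yp')\sin\sqrt3y=\frac2{\sqrt3}\ln(2+\sqrt3)-1\simeq0.52 .
$$

The same constant appears in the linear response of a fast-rolling field [12]. Altogether,

$$
\boxed{\;\mathcal K_S(\infty)=\frac32-\Delta(3-2\alpha-\Delta),\qquad\mathcal K_T(\infty)=\frac1{32}\;}\tag{37}
$$

Both kernels are continuous and have finite limits, so they are bounded over all wavelengths.

## V. Physical consequences and predictions

**Long scalar perturbations deplete DM.** For $\gamma_{ij}=e^{2\zeta}\delta_{ij}$ we have $R=-e^{-2\zeta}[4\partial^2\zeta+2(\partial\zeta)^2]$. Inserting Eq. (16) in Eq. (20) and integrating by parts,

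$$
\mathcal Y=\left\langle e^{(3-2\Delta)\zeta}\right\rangle_0-\frac{\pi}{4k_*^2}\left(\frac38-\frac{3\Delta}2+\Delta^2\right)\left\langle e^{(1-2\Delta)\zeta}(\partial\zeta)^2\right\rangle_0+O(\nabla^4).\tag{38}
$$

The first term is at most one, by Jensen's inequality and $\langle e^{3\zeta}\rangle_0=1$. The second is negative for $\Delta<(3-\sqrt3)/4$, unless $\zeta$ is constant. In this range $\mathcal Y\le1$ through two gradients, *for any amplitude and any statistics*. The range includes the value $\xi=10^{-4}$, or $\Delta\simeq4\times10^{-4}$, used in Ref. [5].

For minimal coupling and a Gaussian $\zeta$ of variance $\sigma^2$, the average can be done exactly:

$$
\mathcal Y=1-\frac{3\pi}{32}\,e^{-\sigma^2}\int d\ln q\,\frac{q^2}{k_*^2}\,\mathcal P_\zeta(q)+O(\nabla^4).\tag{39}
$$

**Short perturbations act through their energy.** Sound waves and gravitational waves raise the expansion rate at fixed entropy. Oscillations then begin in a larger volume, which is why the plateaus in Eq. (37) equal $v_{S,T}(\infty)$ for $\Delta=0$.

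Our $\mathcal Y$ refers to the entropy before the sound waves dissipate. If they later thermalize [21] at fixed energy, the entropy grows by the same volume factor, and $\mathcal K_S$ is replaced by $\mathcal K_S-3/2$ for those modes. For minimal coupling, very short scalar perturbations then leave no net effect at this order.

**Size of the correction.** Ref. [5] takes $m=10^{-14}$ GeV, $H_R=10^{-35}$ eV and $\tau_R\simeq2\times10^{15}$ GeV$^{-1}$, so that $\ln(1/k_*\tau_R)\simeq32$. For a nearly flat spectrum with $\mathcal P_\zeta\lesssim2\times10^{-9}$, as in Starobinsky inflation, the plateau contributes

$$
\frac32\int_{k_*}^{1/\tau_R}d\ln q\,\mathcal P_\zeta\lesssim10^{-7}.
$$

The region $q\sim k_*$ adds a pure number times $\mathcal P_\zeta(k_*)$. Geometric production therefore does not compete with GPP for the soft modes in these models. A peak with variance $10^{-2}$ at $q\gg k_*$ would change their abundance by $1.5\%$ before dissipation.

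**Comparison with vacuum production.** Refs. [8–10] compute spontaneous pair creation, which corresponds to the $\mathbf G\ne0$ terms of Eq. (12). It gives a comoving density of order $q^3\mathcal P_\zeta\lesssim\mathcal P_\zeta\tau_R^{-3}$. For $\Delta\ll1$, the soft modes carry a density of order $H_I^2H_R^2/k_*=\tau_R^{-4}/k_*$. As an order-of-magnitude estimate, the change in particle number described by Eq. (31) thus exceeds the spontaneous yield by a factor $\sqrt{H_I/m}$.

## VI. Conclusions and perspectives

We have shown that metric inhomogeneities multiply the soft spectrum of an ultralight spectator by a finite factor. The infrared growth found in Ref. [5] belongs to the pair amplitude and cancels in the particle number.

We computed this factor nonlinearly through four gradients, by reducing the radiation-era dynamics to a Coulomb problem with operator coefficients. We also computed it at second order for all wavelengths. Long scalar perturbations lower the abundance of a weakly coupled spectator, and the second-order correction is bounded by a constant times the primordial variance.

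These results have definite limits. The metric is classical, so loops of quantum metric fluctuations are not included, and radiation is a perfect fluid until the particle number freezes. For $\xi\ne0$, Eq. (16) holds at leading order in slow roll. Eq. (13) concerns spectator modes longer than both $1/k_*$ and the metric perturbation, although Eq. (20) applies to any slowly varying profile. We do not claim that the gradient series converges, and near $q=k_*$ we have given the kernels as convergent integrals without evaluating them.

Natural extensions include self-interactions, a temperature-dependent mass, and oscillations that begin during reheating. It would also be interesting to revisit entanglement across the horizon, since the large pair amplitude that drops out of the abundance still changes the quantum state.
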